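\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dn}{\downarrow}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{Cutoff for Multivariate Juggling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how long random juggling takes to reach equilibrium. Consider the multivariate juggling Markov chain with $\ell$ balls, maximal height $h$, slowly varying throw probabilities and a positive fraction of empty sites. We prove that, when $\ell\to\infty$, it has total variation cutoff at time $h\log\ell/(2\gamma)$ with a window of order $h$. The constant $\gamma$ is the least real part of a zero of an explicit Laplace transform. For Warrington's uniform chain we cover all regimes. Cutoff occurs if and only if the numbers of balls and of empty sites both tend to infinity, and the mixing time has a transition when the number of empty sites is of order $h/\log h$.
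\end{abstract}

\maketitle

\section{Introduction}

The study of random juggling began with Warrington \cite{Wa}, who let each caught ball be thrown to a uniformly chosen free height and computed the stationary distribution. Leskel\"a and Varpanen \cite{LV} placed this chain in a general family of exclusion processes, and Engstr\"om, Leskel\"a and Varpanen \cite{ELV} solved a $q$-deformation. Ayyer, Bouttier, Corteel and Nunzi \cite{ABCN} then found a product formula for the Multivariate Juggling Markov Chain (MJMC), in which the rank of the target among the free heights has an arbitrary law. Multispecies and time-reversed versions appear in \cite{ABCLN,Kn,AL}.

These works also ask how quickly equilibrium is reached, and answer the question for special variants that become exactly stationary in finite time. Examples are unbounded geometric juggling \cite{LV}, the annihilation model \cite[Section 4.2]{ABCN} and the overwriting model \cite{ABCLN}. It is pointed out in \cite{ABCN} that the generic MJMC does not behave in this way. We know of no sharp estimate of its mixing time, even for Warrington's original chain.

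In this paper we find that mixing time and prove that the chain has a cutoff in the sense of Aldous and Diaconis \cite{AD}. The answer can be read from the equilibrium density $\rho(u)$ of balls at height $uh$. If $\gamma$ is the least real part of a zero of
\[
z\longmapsto\int_0^1\frac{\rho(u)}{1-\rho(u)}\,e^{zu}\,du ,
\]
then the cutoff is at time $h\log\ell/(2\gamma)$. The slowest modes correspond to non-real zeros, so they are damped oscillations in the rate of throws. For uniform throws we also treat the case where the number $k$ of empty sites is $o(h)$. The cutoff is then at the smaller of $k\log k$ and $(k\log k+h)/2$.

The chain is not reversible, and we use neither its spectrum nor the product formula. The proof has two parts. First, we write the chain with $\ell$ balls exactly as a chain with $\ell-1$ balls carrying one extra ball, which moves by a signed kernel. A symmetry between the extra ball and the ball being thrown shows that displacing one ball changes the law $2h$ steps later by only $O(\ell^{-1/2})$. Second, the effect of the displacement obeys an approximate renewal equation, which gives its exact rate of decay. The first part applies to a whole class of the boundary-driven chains proposed for study in \cite[Section 5]{ABCN}.

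Several ideas come from elsewhere. The extra ball is a signed form of a second-class particle, and we compare states along paths as in \cite{BD}. Our smoothing estimate is modelled on the reverse Poincar\'e inequality for diffusions \cite{BGL}; see \cite{MS} for other ways of passing from transport distance to total variation. Variance bounds from Lipschitz contraction are as in \cite{Ol}. The bound on the window follows the transport approach of Pedrotti and Salez \cite{PS1}, who give a further general criterion in \cite{PS2}. Those criteria bound the window but do not locate it. Lower bounds by complex test functions go back to Wilson \cite{Wi} and to Mossel, Peres and Sinclair \cite{MPS}. Cutoff for the Rudvalis shuffle, another chain that is random only at its boundary, is the subject of the recent preprint \cite{Ji}.

The paper is arranged as follows. Section~\ref{sec:results} defines the chain and states the results. Section~\ref{sec:add} introduces the extra ball and proves the smoothing estimate. Section~\ref{sec:main} proves the main theorem, with the technical arguments collected in Section~\ref{sec:tech}. Section~\ref{sec:dense} completes the picture for Warrington's chain, and Section~\ref{sec:concl} lists some questions that remain.

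\section{The mixing time of the MJMC}\label{sec:results}

\subsection{Definition}

Let $1\le\ell<h$, and put $k=h-\ell$, $K=k+1$ and $[h]=\{1,\dots,h\}$. A state is an $\ell$-element subset $A$ of $[h]$, which lists the remaining flight times of the balls. The other sites are \emph{empty}. We write $A^\dn=\{j-1:j\in A,\ j>1\}$.

\begin{Def}[\cite{ABCN}]
Let $(x_0,\dots,x_k)$ be a probability vector. If $1\notin A$, the MJMC moves from $A$ to $A^\dn$. If $1\in A$, it makes a \emph{throw}: with probability $x_i$ it moves to $A^\dn\cup\{j\}$, where $j$ is the $(i+1)$-th smallest element of $[h]\setminus A^\dn$.
\end{Def}

Fix $\Lambda\ge1$. Let $\mathcal G_\Lambda$ be the set of $\Lambda$-Lipschitz probability densities $g$ on $[0,1]$ with $g\ge1/\Lambda$. Throughout, we take
\begin{equation}\label{eq:x}
x_i=\int_{i/K}^{(i+1)/K}g(y)\,dy,\qquad g\in\mathcal G_\Lambda .
\end{equation}
Every vector with $|\log(x_{i+1}/x_i)|\le c/K$ has this form, with $\Lambda$ depending only on $c$. To see this, interpolate linearly between the values $K\min(x_{i-1},x_i)$ at the points $i/K$, and add a tent on each interval to correct its integral. Warrington's chain is the case $g=1$.

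Let $P$ be the transition matrix. Since $x_0>0$, there is a unique stationary distribution $\pi$, and the chain converges to it \cite[Section 2.1]{ABCN}. Set
\[
d(t)=\max_A\|P^t(A,\cdot)-\pi\|_{\mathrm{TV}},\qquad \tmix(\epsilon)=\min\{t:d(t)\le\epsilon\}.
\]
A sequence of chains has \emph{cutoff at time $t_*$} if $\tmix(\epsilon)/t_*\to1$ for every $\epsilon\in(0,1)$.

\subsection{Cutoff}

Put $\kappa=k/h$ and $G(y)=\int_y^1g$. Define $\theta\in[0,1)$ and an increasing bijection $v$ of $[0,1]$ by
\begin{equation}\label{eq:profile}
\int_0^1\frac{dy}{1-\theta G(y)}=\frac1\kappa,\qquad \kappa v'=1-\theta G(v),\qquad v(0)=0 .
\end{equation}
The integral increases from $1$ to $\infty$ with $\theta$, so this makes sense for every $\kappa\in(0,1]$. Let
\[
\rho=\theta G(v),\qquad \psi=1-\rho,\qquad w=\frac{G(v)}{\psi},\qquad \widehat w(z)=\int_0^1w(u)e^{zu}\,du .
\]
Lemma~\ref{lem:macro} will show that $\theta$ is the equilibrium rate of throws and $\rho$ the density of balls. Note that $\theta w=\rho/(1-\rho)$. Finally, let
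\[
\gamma=\gamma(g,\kappa)=\min\{\re z:\widehat w(z)=0\}.
\]
By Lemma~\ref{lem:renewal}, this minimum exists and is positive. The following is our main theorem.

\begin{thm}\label{thm:main}
There are constants $C$ and $r$, depending only on $\Lambda$, with the following property. If $g\in\mathcal G_\Lambda$, $h\ge C$ and $h/\Lambda\le k<h$, then for $0\le t\le h\log^2h$,
\begin{equation}\label{eq:main}
\frac{\ell e^{-2\gamma t/h}}{C+\ell e^{-2\gamma t/h}}\le d(t)\le C\,(1+t/h)^r\sqrt\ell\,e^{-\gamma t/h},
\end{equation}
and for $0<\epsilon<1/2$,
\begin{equation}\label{eq:window}
\tmix(\epsilon)-\tmix(1-\epsilon)\le Ch\log(1/\epsilon).
\end{equation}
Suppose that $(g,\kappa)$ is restricted to a compact set on which the zeros of $\widehat w$ with real part $\gamma$ are simple. Then one may take $r=0$, with $C$ depending on that set.
\end{thm}

\begin{cor}\label{cor:main}
Let $h\to\infty$ with $g\in\mathcal G_\Lambda$ and $k\ge h/\Lambda$. The MJMC has cutoff if and only if $\ell\to\infty$. In that case the cutoff is at time $h\log\ell/(2\gamma)$, and the window is of order exactly $h$.
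\end{cor}

This follows at once from the theorem, since $\gamma$ is bounded above and below. In particular, for bounded $\ell$ we have $\tmix(1/2)=O(h)$, while $\liminf\tmix(\epsilon)/h$ tends to infinity as $\epsilon\to0$.

\begin{exmp}\label{ex:geom}
Let $g(y)$ be proportional to $e^{-ay}$. Then \eqref{eq:x} is the bounded geometric chain of \cite{ELV} with $q=e^{-a/K}$, and $a=0$ is Warrington's chain. For any $g$, differentiation gives
\begin{equation}\label{eq:wprime}
w'=-\frac{g(v)}{\kappa\psi},\qquad w(1)=0 .
\end{equation}
Here $g=aG+g(1)$ and $1/\psi=1+\theta w$, so \eqref{eq:wprime} is linear. Thus $w(u)$ is proportional to $(e^{\beta(1-u)}-1)/\beta$, where $\beta=(a+\theta g(1))/\kappa$. On integrating, we find that the zeros of $\widehat w$ are the non-real solutions of
\begin{equation}\label{eq:lambert}
\frac{e^z-1}{z}=\frac{e^\beta-1}{\beta}.
\end{equation}
They are simple, because a multiple root of $e^z=1+bz$ with $b>0$ must equal the real number $1-1/b$. Hence $\tmix(\epsilon)=h\log\ell/(2\gamma)+O_\epsilon(h)$.
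\end{exmp}

\begin{exmp}\label{ex:unif}
For Warrington's chain, $\beta$ is determined by $(1-e^{-\beta})/\beta=k/h$. When $\ell=h/2$ one finds numerically $\gamma\approx3.00$, so the mixing time is about $0.167\,h\log h$. When $\ell/h\to0$, equation \eqref{eq:lambert} becomes $e^z=1+z$ and $\gamma\to2.0888\ldots$. The same equation occurs in \cite{MPS} for the cyclic-to-random shuffle.
\end{exmp}

For uniform throws we can remove the assumption on $k$.

\begin{thm}\label{thm:war}
Let $g=1$, $1\le k<h$ and $h\to\infty$. The chain has cutoff if and only if $\min(k,\ell)\to\infty$. In that case the cutoff is at time
\[
\begin{cases}
\dfrac{h\log\ell}{2\gamma}&\text{if $k/h$ is bounded away from $0$,}\\[2mm]
\min\Bigl\{k\log k,\ \dfrac{k\log k+h}{2}\Bigr\}&\text{if $k/h\to0$.}
\end{cases}
\]
\end{thm}

From now on, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\Lambda$, or on the compact set in the last part of Theorem~\ref{thm:main}. The same holds for the constants in $O(\cdot)$.

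\section{Adding one ball}\label{sec:add}

\subsection{The background chain}

For $D\subsetneq[h]$, let $n=h-|D|$. Define a probability vector $p_D$ on $[h]\setminus D$ by giving mass $\int_{i/n}^{(i+1)/n}g$ to the $(i+1)$-th smallest element. A throw from $A$ then lands according to $p_{A^\dn}$. All vectors are extended by zero, and we write $m^\dn(j)=m(j+1)$ for $j\ge1$.

Changing $i$ and $n$ by at most one changes the above mass by $O(n^{-2})$. Hence, for $|D|\in\{\ell-2,\ell-1\}$ and $j\in[h]\setminus D$,
\begin{equation}\label{eq:reg}
\begin{aligned}
&c/K\le p_D(j)\le C/K,\\
&|p_{D\cup\{a\}}(j)-p_D(j)|\le C/K^2&&\text{if }|D|=\ell-2\text{ and }a\notin D\cup\{j\},\\
&\|p_D^\dn-p_{D^\dn}\|_1\le C/K&&\text{if }|D|=\ell-1 .
\end{aligned}
\end{equation}
This section uses nothing about $p_D$ except \eqref{eq:reg}. It therefore applies to any bounded juggler's exclusion process \cite{LV} with these properties.

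The \emph{background} $(B_t)$ is the chain with $\ell-1$ balls and the same rule $p$. It has $K$ empty sites, and $(\cF_t)$ denotes its filtration. It transports real vectors $m$ on its empty sites by the following linear maps $Q_t$. If $1\notin B_{t-1}$, then
\[
mQ_t=m^\dn+m(1)\,p_{B_t}.
\]
If $1\in B_{t-1}$, write $E=B_{t-1}^\dn$ and $B_t=E\cup\{J\}$. Then
\[
mQ_t=m^\dn+m^\dn(J)\,\frac{p_{B_t}-p_E}{p_E(J)} .
\]
In both cases $mQ_t$ is supported on the empty sites of $B_t$ and has the same total mass as $m$. We set $m_t=m_0Q_1\cdots Q_t$. For a function $F$ of states with $\ell$ balls, let
\[
\langle m,F\rangle_B=\sum_{a\notin B}m(a)\,F(B\cup\{a\}).
\]

\begin{lem}\label{lem:inter}
We have the intertwining relation
\[
\langle m,PF\rangle_{B_{t-1}}=\E\bigl[\langle mQ_t,F\rangle_{B_t}\bigm|\cF_{t-1}\bigr].
\]
Consequently $\langle m_t,P^{T-t}F\rangle_{B_t}$, $0\le t\le T$, is a martingale.
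\end{lem}

\begin{proof}
By linearity, take $m=\one_a$. If $1\notin B_{t-1}$, the relation is the definition of $P$. Otherwise put $b=a-1$. Separating the cases $J\ne b$ and $J=b$, the right-hand side is
\[
\sum_{j\ne b}p_E(j)F(E\cup\{j,b\})+\sum_{j\ne b}\bigl(p_{E\cup\{b\}}(j)-p_E(j)\bigr)F(E\cup\{b,j\}),
\]
which equals $PF(B_{t-1}\cup\{a\})$.
\end{proof}

Call two states \emph{neighbours} if they differ in the position of one ball. Let $\Lip F$ be the largest value of $|F(A)-F(A')|$ over neighbours. Any two states are joined by at most $\min(k,\ell)$ such moves, so
\begin{equation}\label{eq:path}
d(t)\le\min(k,\ell)\max_{\|F\|_\infty\le1}\Lip(P^tF).
\end{equation}
For neighbours $B_0\cup\{a\}$ and $B_0\cup\{a'\}$, take $m_0=\one_a-\one_{a'}$. Lemma~\ref{lem:inter} gives
\begin{equation}\label{eq:grad}
P^tF(B_0\cup\{a\})-P^tF(B_0\cup\{a'\})=\E\langle m_t,F\rangle_{B_t}.
\end{equation}
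Since $m_t$ has total mass zero, this is at most $\E\|m_t\|_1\Lip F$ in modulus.

We record two deterministic bounds. Apart from the shift, $Q_t$ deletes the mass at one site and redistributes it according to a signed vector whose entries are $O(1/K)$. Therefore
\begin{equation}\label{eq:growth}
\|m_t\|_\infty\le(1+C/K)\,\|m_{t-1}\|_\infty .
\end{equation}
Also, if $m_0=\one_a-\one_{a'}$, then
\begin{equation}\label{eq:atoms}
m_t=(\text{the unit masses not yet deleted})+m_t',\qquad\|m'_t\|_\infty\le Ce^{Ct/K}/K .
\end{equation}
Both unit masses are deleted by time $h$.

\subsection{Smoothing}

\begin{lem}\label{lem:smooth}
Let $T=t_0+n$. Suppose that the background always makes at least $n_0\ge1$ throws between times $t_0$ and $T$. If $m_0$ has total mass zero and $F$ is real with $\|F\|_\infty\le1$, then
\[
\langle m_0,P^TF\rangle_{B_0}^2\le C\,\frac{K+n}{n_0}\;\E\max_{t_0\le t\le T}\|m_t\|_2^2 .
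\]
\end{lem}

\begin{proof}
Put $F_t=P^{T-t}F$ and
\[
W_t=\langle p_{B_t},F_t\rangle_{B_t}\in[-1,1],\qquad s_{t-1}^2=\Var(W_t\mid\cF_{t-1}).
\]
By \eqref{eq:reg}, consecutive vectors in the list $p_{B_{t-1}}Q_t$, $p_{B_{t-1}}^\dn$, $p_{B_{t-1}^\dn}$, $p_{B_t}$ differ by $O(1/K)$ in $\ell^1$. Lemma~\ref{lem:inter} then gives $\E[W_t\mid\cF_{t-1}]=W_{t-1}+O(1/K)$. Hence $\E W_t^2\ge\E W_{t-1}^2+\E s_{t-1}^2-C/K$, and summation yields
\begin{equation}\label{eq:qv}
\sum_{t=t_0}^{T-1}\E s_t^2\le C(1+n/K).
\end{equation}

Now suppose that $1\in B_{t-1}$ and that the throw lands at $J<h$. The two added balls can exchange roles:
\[
W_t=\sum_jp_{E\cup\{J\}}(j)\,F_t(E\cup\{J,j\})=F_{t-1}(B_{t-1}\cup\{J+1\}).
\]
Each empty site of $B_{t-1}$ equals $J+1$ with probability at least $c/K$. So, with $\overline W=\E[W_t\mid\cF_{t-1}]$,
\[
s_{t-1}^2\ge\frac cK\sum_{a\notin B_{t-1}}\bigl(F_{t-1}(B_{t-1}\cup\{a\})-\overline W\bigr)^2 .
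\]
Let $X_t=\langle m_t,F_t\rangle_{B_t}$. As $m_t$ has total mass zero, the Cauchy--Schwarz inequality gives $|X_t|\le C\sqrt K\,\|m_t\|_2\,s_t$ whenever $1\in B_t$.

Let $\tau_1<\dots<\tau_{n_0}$ be the first $n_0$ times $t\ge t_0$ with $1\in B_t$. They are stopping times smaller than $T$, so $X_0=\E X_{\tau_i}$ for each $i$. Averaging over $i$ and using Cauchy--Schwarz again,
\[
X_0^2\le CK\,\E\Bigl[\max_{t_0\le t\le T}\|m_t\|_2^2\Bigr]\cdot\frac1{n_0}\,\E\sum_{i=1}^{n_0}s_{\tau_i}^2 .
\]
Now apply \eqref{eq:qv}.
\end{proof}

\begin{cor}\label{cor:smooth}
If $k\ge h/\Lambda$, then $\Lip(P^{2h}F)\le C\ell^{-1/2}\|F\|_\infty$.
\end{cor}

\begin{proof}
The case $\ell=1$ is trivial. Otherwise take $t_0=n=h$. Every ball is thrown during these $h$ steps, so we may take $n_0=\ell-1$. By \eqref{eq:atoms}, $\|m_t\|_2^2\le C/h$ for $h\le t\le2h$.
\end{proof}

\subsection{The window}

We use the standard second moment bound \cite[Section 7.3]{LPW}. If a real function has variance at most $\sigma^2$ under two laws, and its two means differ by $\Delta$, then
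\begin{equation}\label{eq:second}
\text{the total variation distance between the laws is at least }\frac{\Delta^2}{\Delta^2+4\sigma^2}.
\end{equation}

\begin{prop}\label{prop:window}
Suppose that $k\ge h/\Lambda$ and that $\Lip(P^tF)\le Ce^{-ct/h}\Lip F$ for all $t$ and $F$. Then the variance of $F$ is at most $C\ell(\Lip F)^2$ under each law $P^t(A,\cdot)$ and under $\pi$. Moreover, \eqref{eq:window} holds.
\end{prop}

\begin{proof}
Let $(A_t)$ be the chain with $\ell$ balls. The sum of the elements of $A_t$ lies in $[0,h\ell]$. At each step it decreases by $\ell$ and increases by the height of the throw, if there is one. That height has conditional mean at least $ch$, by \eqref{eq:reg}. So the expected number of throws in $h$ consecutive steps is at most $C\ell$.

The martingale $P^{t-s}F(A_s)$ moves only at throws, and the possible outcomes of a throw are pairwise neighbours. Its increment at a throw at step $s$ therefore has conditional variance at most $Ce^{-c(t-s)/h}(\Lip F)^2$. Summing over $s$ proves the variance bound, and letting $t\to\infty$ gives it for $\pi$.

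Take $t=\tmix(1-\epsilon)$. By \eqref{eq:second},
\[
|P^tF(A)-\pi F|\le C\sqrt{\ell/\epsilon}\,\Lip F\qquad\text{for all $A$ and $F$.}
\]
Apply this to $P^{s+2h}F$ with $\|F\|_\infty\le1$. By Corollary~\ref{cor:smooth} and the hypothesis, that function has Lipschitz constant at most $Ce^{-cs/h}\ell^{-1/2}$. Thus $d(t+s+2h)\le Ce^{-cs/h}\epsilon^{-1/2}$, which gives \eqref{eq:window}.
\end{proof}

\section{The cutoff time}\label{sec:main}

In this section $k\ge h/\Lambda$ and $h$ is large. From \eqref{eq:profile} and the bound $1-\theta G(y)\le1-\theta+Cy$ we get
\[
c\le1-\theta\le\psi\le1 .
\]
We write $\Theta(y)=(1+y)^re^{-\gamma y}$, where $r$ is given by Lemma~\ref{lem:renewal} below.

\subsection{Linear response and proof of Theorem~\ref{thm:main}}

Fix a zero $\zeta$ of $\widehat w$ with $\re\zeta=\gamma$, and define
\[
\phi(j)=\frac1h\sum_{i=j}^h\frac{e^{\zeta i/h}}{\psi(i/h)},\qquad\Phi(A)=\sum_{j\in A}\phi(j).
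\]
We measure the distance of a background state from equilibrium by
\[
\delta(B)=\max_{j\in[h]}\Bigl|\frac{|[j]\setminus B|}{K+1}-v(j/h)\Bigr|\le1 .
\]

\begin{prop}\label{prop:response}
Let $B_0$ be any state with $\ell-1$ balls, and let $m_0=\one_a-\one_{a'}$ for two of its empty sites. Put $Z_t=\sum_jm_t(j)\phi(j)$. For $t\le h\log^2h$,
\begin{align}
\E\|m_t\|_1&\le C\,\Theta(t/h),\label{eq:respA}\\
\bigl|e^{\zeta t/h}\,\E Z_t-Z_0\bigr|&\le C\bigl(\delta(B_0)+h^{-1/4}\bigr).\label{eq:respB}
\end{align}
\end{prop}

We postpone the proof and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:grad} and \eqref{eq:respA},
\begin{equation}\label{eq:lip}
\Lip(P^tF)\le C\,\Theta(t/h)\Lip F\qquad(t\le h\log^2h).
\end{equation}
Together with Corollary~\ref{cor:smooth} and \eqref{eq:path}, this gives $d(t)\le C\sqrt\ell\,\Theta(t/h)$ for $t\ge2h$. For $t<2h$ that bound is trivial.

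The factor in \eqref{eq:lip} is at most $1/2$ when $t$ is a suitable constant multiple of $h$. Iterating, we obtain the hypothesis of Proposition~\ref{prop:window}, and hence \eqref{eq:window}.

It remains to prove the lower bound. By Lemma~\ref{lem:renewal}, $|\zeta|\le C$, so we can fix a constant $\eta\in(0,1/3]$ with $3\eta|\zeta|\le1$. Then $\re e^{\zeta u}/\psi(u)\ge1/2$ for $0\le u\le3\eta$. Hence
\[
\re\bigl(\phi(a)-\phi(a')\bigr)\ge\eta/2\qquad\text{if }a\le\eta h\text{ and }2\eta h<a'\le3\eta h .
\]
We have $h\int_0^1\rho=\ell$ and $0\le\rho<1$. So we can define a state $A$ by
\[
|A\cap[j]|=\Bigl\lceil h\int_0^{j/h}\rho\Bigr\rceil .
\]
It satisfies $|[j]\setminus A|=kv(j/h)+O(1)$. As $\rho$ is decreasing, $A$ has at least $\eta\ell/2$ balls in $[1,\eta h]$. It also has at least $ch$ empty sites in $(2\eta h,3\eta h]$.

Let $\epsilon_0$ be a small constant. Move $\lceil\epsilon_0\ell\rceil$ balls, one at a time, from the first interval to empty sites of the second, and call the result $A'$. The background of each move has $\delta\le C(\epsilon_0+1/h)$. Also $\langle m_t,\Phi\rangle_{B_t}=Z_t$, because $m_t$ has total mass zero. If $\epsilon_0$ is small enough and $h$ is large, then \eqref{eq:grad} and \eqref{eq:respB} give
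\[
\re\Bigl(e^{\zeta t/h}\bigl(P^t\Phi(A)-P^t\Phi(A')\bigr)\Bigr)\ge\epsilon_0\ell\eta/4 .
\]
So at least one of $P^t\Phi(A)$ and $P^t\Phi(A')$ differs from $\pi\Phi$ by $c\ell e^{-\gamma t/h}$ or more. Since $\Lip\Phi\le C$, Proposition~\ref{prop:window} bounds the relevant variances by $C\ell$. Applying \eqref{eq:second} to the real or the imaginary part of $\Phi$ completes the proof.
\end{proof}

\subsection{Technical proofs}\label{sec:tech}

We begin with the deterministic renewal equation. By \eqref{eq:wprime}, $f=-w'/w(0)$ is a probability density on $[0,1]$. Let $U=\sum_{n\ge1}f^{*n}$ be its renewal density.

\begin{lem}\label{lem:renewal}
The minimum defining $\gamma$ exists, $c\le\gamma\le C$, and the zeros of real part $\gamma$ have modulus at most $C$. There are $r=r(\Lambda)$ and a number $U_\infty\in[0,C]$ such that
\[
|U(y)-U_\infty|\le C(1+y)^re^{-\gamma y}\qquad(y\ge0).
\]
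In the last case of Theorem~\ref{thm:main}, one may take $r=0$.
\end{lem}

\begin{proof}
The pairs $(g,\kappa)\in\mathcal G_\Lambda\times[1/\Lambda,1]$ form a compact set for the uniform norm. The density $f$ depends continuously on them and is uniformly Lipschitz on $[0,1]$. Put $\widehat f(z)=\int_0^1f(u)e^{zu}\,du$. Integration by parts gives
\[
1-\widehat f(z)=-z\,\widehat w(z)/w(0).
\]
It also gives $\widehat f(z)=O(1/|z|)$ uniformly on any fixed half-plane $\re z\le y$. So the zeros of $\widehat w$ in such a half-plane lie in a fixed bounded set.

There is no zero with $\re z\le0$, since $|\widehat f(z)|<1$ there for $z\ne0$, and $\widehat w(0)>0$. There is at least one zero. Otherwise Hadamard's theorem would give $\widehat w(z)=e^{az+b}$, which cannot tend to $0$ at both ends of the imaginary axis. By Hurwitz's theorem, $\gamma$ is continuous in $(g,\kappa)$. This proves the first sentence.

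For $y\le2$ we have $U(y)\le\|f\|_\infty e^{2\|f\|_\infty}$. For $y\ge2$, Laplace inversion of $U-f$ gives
\[
U(y)=\frac1{2\pi i}\int_{\re z=-1}\frac{\widehat f(z)^2}{1-\widehat f(z)}\,e^{-zy}\,dz ,
\]
where the fraction is $O(|z|^{-2})$ at infinity. Move the line to $\re z=\gamma(1-1/y)$. The only pole crossed is $0$, which contributes $U_\infty=1/\int_0^1uf(u)\,du$. The new line is at distance at least $\gamma/y$ from the zeros. Near any given parameter, factoring out the boundedly many nearby zeros shows that $|1-\widehat f|\ge cy^{-r}$ on this line for some $r$. Compactness makes $c$ and $r$ uniform, and the bound follows.

If the zeros of real part $\gamma$ are simple at a given parameter, move the line instead to a fixed abscissa slightly larger than $\gamma$. For nearby parameters it crosses only simple poles, with bounded residues and real parts at least $\gamma$. This gives $r=0$, again uniformly by compactness.
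\end{proof}

We now fix notation for the rest of the section. Let $\chi_t=\one\{1\in B_{t-1}\}$ indicate a throw at step $t$; it is $\cF_{t-1}$-measurable. Put $n_t=\sum_{s\le t}(\chi_s-\theta)$, and write $\Delta n_t=n_t-n_{t-1}$, and similarly for other sequences. We follow the site that reaches the hand at step $b$, where $1\le b\le2h\log^2h$. Let $b_-=\max(b-h,0)$. For $b_-\le t\le b$, set
\[
u_t^b=\frac{b-t}h,\qquad R_t^b=|[b-t]\setminus B_t|,\qquad M_t^b=\sum_{j\le b-t}m_t(j).
\]
We omit the superscript when $b$ is fixed. Note that $R_b=M_b=0$. If $b\ge h$, then also $R_{b_-}=K$ and $M_{b_-}=0$.

Consider a martingale with at most $h$ increments, each bounded by a quantity $S$ known at its starting time. By Azuma's inequality, it stays within $Sh^{2/3}$ of its initial value with probability at least $1-2e^{-h^{1/3}/2}$. We apply this to at most three martingales for each $b$. Let $\Omega$ be the event that all these bounds hold, so that $\Pp(\Omega^c)\le e^{-h^{1/4}}$.

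\begin{lem}\label{lem:macro}
For a suitable constant $c$, put $\varepsilon_b=\delta(B_0)e^{-cb/h}+h^{-1/3}$. On $\Omega$, for $b_-\le t\le b$,
\[
\Bigl|\frac{R_t^b}{K+1}-v(u_t^b)\Bigr|+\frac{|n_t-n_{b_-}|}h\le C\varepsilon_b .
\]
\end{lem}

\begin{proof}
Fix $b$ and write $\delta=\delta(B_0)$. The count $R$ decreases by one at each step, unless a throw lands to the right of the site we follow. Therefore
\[
\Delta R_t=-1+\chi_t\,G\bigl(R_{t-1}/(K+1)\bigr)+\xi_t,
\]
where $\xi_t$ is a bounded martingale difference. By \eqref{eq:profile},
\[
(K+1)\,\Delta v(u_t)=-1+\theta\,G(v(u_{t-1}))+O(1/h).
\]
So $D_t=R_t-(K+1)v(u_t)$ satisfies
\[
D_t=(1-\chi_t\alpha_t)D_{t-1}+G(v(u_{t-1}))\,\Delta n_t+\xi_t+O(1/h),
\]
where $\alpha_t\in[0,C/h]$ is predictable, being a difference quotient of $-G$ divided by $K+1$. Set
\[
\Pi_t=\prod_{s=b_-+1}^t(1-\chi_s\alpha_s)^{-1}\in[1,C],\qquad\omega_t=\Pi_t\,G(v(u_{t-1})).
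\]
Applying Azuma's inequality to $\sum\Pi_s\xi_s$, we get on $\Omega$
\begin{equation}\label{eq:D}
\Pi_tD_t=D_{b_-}+\sum_{s=b_-+1}^t\omega_s\,\Delta n_s+O(h^{2/3}).
\end{equation}
Here $|D_{b_-}|\le C\delta h$ if $b<h$, and $|D_{b_-}|=1$ if $b\ge h$.

The function $G\circ v$ has derivative in $[-C,-c]$, and $\Pi$ is nondecreasing. Hence, whatever the throws have been,
\[
c/h\le\omega_{s+1}-\omega_s\le C/h,\qquad c\le\omega_b\le C .
\]
Take $t=b$ in \eqref{eq:D}, use $D_b=0$, and sum by parts. The lower boundary term vanishes, because $n_0=0$, and $\omega_{b_-+1}=0$ when $b\ge h$. We obtain
\begin{equation}\label{eq:mean}
n_b=\sum_{s=b_-+1}^{b-1}\frac{\omega_{s+1}-\omega_s}{\omega_b}\,n_s+O\bigl(h^{2/3}+\delta h\,\one\{b<h\}\bigr).
\end{equation}

Let $O_i$ be the oscillation of $n$ on $((i-1)h,ih]$. Gronwall's lemma applied to \eqref{eq:mean} gives $O_1\le C(\delta h+h^{2/3})$. For $b\ge h$, the coefficients in \eqref{eq:mean} sum to one and are each at least $c/h$. For a fixed realization, view them as the transition probabilities of an auxiliary walk that moves backwards in time.

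Start this walk in $(ih,(i+1)h]$, with $i\ge1$, and stop it when it enters $((i-1)h,ih]$. It makes at most $C$ steps on average, since each step has length at least $h/2$ with probability at least $c$. It stops at any given point of $(ih-h/4,ih]$ with probability at least $c/h$. Indeed, from $(ih,ih+h/2]$ it can go there in one step, and from the other half it first enters $(ih,ih+h/2]$ with probability at least $c$. The stopping laws from any two starting points thus overlap in mass at least $c$, and
\[
O_{i+1}\le(1-c)\,O_i+Ch^{2/3}.
\]
This proves the bound on $n$. The bound on $D_t$ follows from \eqref{eq:D} by summation by parts.
\end{proof}

Next we find the equation satisfied by the perturbation. Let
\[
\nu_t=\sum_{s=1}^tm_{s-1}(1),\qquad\mu_0=1,\qquad\mu_i=K\|m_{ih}\|_\infty\quad(i\ge1).
\]
Thus $\nu_t$ is the signed mass that has reached the hand by time $t$. By \eqref{eq:growth} and \eqref{eq:atoms}, we have $\mu_{i+1}\le C\mu_i$ and, for all $i\ge0$,
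\begin{equation}\label{eq:apriori}
\max_{ih\le t\le(i+2)h}\|m_t\|_1+\sum_{ih<t\le(i+2)h}|\Delta\nu_t|\le C\mu_i .
\end{equation}
For $i\ge1$ we also have $\|m_t\|_\infty\le C\mu_i/h$ on this time interval. Put $i(b)=\lfloor b_-/h\rfloor$.

\begin{lem}\label{lem:char}
For each $b$ there is a martingale $(\mathcal N_t^b)_{b_-\le t\le b}$, started at $0$ and with increments $O(\|m_{t-1}\|_\infty)$, such that on $\Omega$
\begin{equation}\label{eq:char}
\frac{M_t^b}{\psi(u_t^b)}=\frac{M_{b_-}^b}{\psi(u_{b_-}^b)}-\sum_{s=b_-+1}^tw(u_s^b)\,\Delta\nu_s+\mathcal N_t^b+O(\varepsilon_b\,\mu_{i(b)}).
\end{equation}
Outside $\Omega$ the same holds with error $O(\mu_{i(b)})$.
\end{lem}

\begin{proof}
If $\chi_t=0$, the definition of $Q_t$ gives $\Delta M_t=-G(R_t/K)\,\Delta\nu_t$.

If $\chi_t=1$, then $\Delta\nu_t=0$ and $\Delta M_t=O(\|m_{t-1}\|_\infty)$. With $R=R_{t-1}$,
\[
\E[\Delta M_t\mid\cF_{t-1}]=\sum_Jm_{t-1}^\dn(J)\Bigl(G\Bigl(\frac R{K+1}\Bigr)-G\Bigl(\frac{R-\one\{J\le b-t\}}K\Bigr)\Bigr).
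\]
The masses at $J\le b-t$ sum to $M_{t-1}$, and the others sum to $-M_{t-1}$. So the right-hand side is $-x_{R-1}M_{t-1}$. (If $R=0$ then $M_{t-1}=0$, and we set $x_{-1}=x_0$.)

Define the predictable factor
\[
\Gamma_t=\frac1{\psi(u_{b_-})}\prod_{s=b_-+1}^t\bigl(1-\chi_sx_{R_{s-1}-1}\bigr)^{-1}\le C .
\]
The two cases combine into the exact identity
\[
\Gamma_tM_t=\Gamma_{b_-}M_{b_-}-\sum_{s=b_-+1}^t\Gamma_s\,G(R_s/K)\,\Delta\nu_s+\mathcal N_t,
\]
where $\mathcal N$ is a martingale with the stated increments.

On $\Omega$, Lemma~\ref{lem:macro} gives $x_{R_{s-1}-1}=g(v(u_s))/k+O(\varepsilon_b/h)$. By summation by parts, the same lemma allows us to replace $\chi_s$ by $\theta$ in $\sum\chi_sg(v(u_s))/k$, at cost $O(\varepsilon_b)$. Since $(\log\psi)'=\theta g(v)/\kappa$, we conclude that
\[
\Gamma_t=\frac1{\psi(u_t)}+O(\varepsilon_b),\qquad\Gamma_t\,G(R_t/K)=w(u_t)+O(\varepsilon_b).
\]
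Outside $\Omega$ these errors are $O(1)$. Now use \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
In the first three steps we work on $\Omega$.

\smallskip\noindent\emph{Step 1: the renewal equation for $\nu$.}
For $b\ge2h$, Azuma's inequality gives $\mathcal N^b_t=O(h^{-1/3}\mu_{i(b)})$. We use \eqref{eq:char} first with $t=b$, and then with general $t$ and a summation by parts. This gives
\begin{gather}
\sum_{s=b-h+1}^bw(u_s^b)\,\Delta\nu_s=O(\varepsilon_b\,\mu_{i(b)}),\label{eq:ren}\\
|M_t^b|\le C\osc_{[b-h,t]}\nu+C\varepsilon_b\,\mu_{i(b)} .\label{eq:Mbound}
\end{gather}
Let $\tilde\nu$ be the piecewise linear function with $\tilde\nu(t/h)=\nu_t$, equal to zero on the negative axis. Put
\[
e(y)=\frac1{w(0)}\int_0^1w(u)\,\tilde\nu'(y-u)\,du=\tilde\nu(y)-(f*\tilde\nu)(y).
\]
By \eqref{eq:apriori}, $|e|\le C$ on $[0,2]$. For $y\in[j+1,j+2)$ with $j\ge1$, the integral differs by $O(\mu_j/h)$ from the sum in \eqref{eq:ren} with $b=\lfloor yh\rfloor$. Hence $|e(y)|\le C\varepsilon_{jh}\mu_j$ on that interval.

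The solution of the renewal equation is $\tilde\nu=e+U*e$. Consider the difference of its values at two points of $[i-1,i]$. The constant $U_\infty$ cancels in the contribution of $e$ on $[0,i-1]$. So Lemma~\ref{lem:renewal} yields
\begin{equation}\label{eq:osc}
\osc_{[(i-1)h,ih]}\nu\le C\Theta(i)+C\sum_{j=1}^{i-2}\Theta(i-j)\,\varepsilon_{jh}\,\mu_j .
\end{equation}

\smallskip\noindent\emph{Step 2: recovering $m$ from $\nu$.}
We claim that, for $i\ge2$,
\begin{equation}\label{eq:close}
\mu_i\le C\osc_{[(i-1)h,ih]}\nu+C\varepsilon_{ih}\,\mu_{i-1}.
\end{equation}
Let $j$ be an empty site of $B_{ih}$, and put $b=ih+j$. This site entered at step $b-h$, and is at position $b-s$ after step $s$. Its mass $m_{ih}(j)$ is the sum of the amounts it received at the steps $s\in[b-h,ih]$.

At a step without a throw it receives $x_{R_s^{b-1}}\Delta\nu_s$. The index $R_s^{b-1}$ is monotone in $s$, so the coefficients have size and total variation $O(1/h)$. By summation by parts, these steps contribute $O(h^{-1}\osc\nu)$, where the oscillation is taken over $[(i-1)h,ih]$.

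At a step with a throw it receives
\[
I_s=m_{s-1}^\dn(J)\,\frac{p_{E\cup\{J\}}(b-s)-p_E(b-s)}{p_E(J)}\;\one\{J\ne b-s\}=O(\mu_{i-1}/h^2).
\]
We set $I_s=0$ if there is no throw or if the site has already been filled. The numerator of the fraction is $O(h^{-2})$, and depends on $J$ only through the sign of $J-(b-s)$. As $m_{s-1}$ has total mass zero,
\[
\bigl|\E[I_s\mid\cF_{s-1}]\bigr|\le Ch^{-2}\bigl(|M_{s-1}^{b-1}|+\|m_{s-1}\|_\infty\bigr).
\]
We bound $M^{b-1}_{s-1}$ by \eqref{eq:Mbound}, noting that $i(b-1)=i-1$. By Azuma's inequality, the centred variables $I_s$ sum to $O(h^{-4/3}\mu_{i-1})$. Adding the contributions and multiplying by $K$ proves \eqref{eq:close}.

\smallskip\noindent\emph{Step 3: Gronwall's lemma.}
We have $\Theta(i-j)\Theta(j)\le(1+j)^r\Theta(i)$. So \eqref{eq:osc} and \eqref{eq:close} give
\[
\frac{\mu_i}{\Theta(i)}\le C+C\sum_{j=1}^{i-1}(1+j)^r\varepsilon_{jh}\,\frac{\mu_j}{\Theta(j)} .
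\]
In our range of times,
\begin{equation}\label{eq:summable}
\sum_{j\le2\log^2h}(1+j)^r\varepsilon_{jh}\le C\bigl(\delta(B_0)+h^{-1/4}\bigr)\le C .
\end{equation}
Therefore $\mu_i\le C\Theta(i)$ on $\Omega$. Outside $\Omega$ we still have $\mu_i\le C^i\le e^{C\log^2h}$, which is negligible after multiplication by $\Pp(\Omega^c)\le e^{-h^{1/4}}$. With \eqref{eq:apriori}, this proves \eqref{eq:respA}.

\smallskip\noindent\emph{Step 4: the slowest mode.}
By the definition of $\phi$, and since $M_b^b=0$,
\[
e^{\zeta t/h}Z_t=\frac1h\sum_{b=1}^{t+h}e^{\zeta b/h}\,\frac{M^b_{t\wedge b}}{\psi(u^b_{t\wedge b})}.
\]
Substitute \eqref{eq:char}. The initial terms sum to $Z_0$, and the martingales have mean zero. For each $s\le t$, the coefficient of $-\Delta\nu_s$ is
\[
e^{\zeta s/h}\,\frac1h\sum_{j=0}^{h-1}e^{\zeta j/h}w(j/h)=e^{\zeta s/h}\bigl(\widehat w(\zeta)+O(1/h)\bigr)=O\bigl(e^{\gamma s/h}/h\bigr).
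\]
On $\Omega$, by Step 3 and \eqref{eq:apriori}, these terms and the errors in \eqref{eq:char} total at most
\[
C\sum_{j\le t/h+1}(1+j)^r\varepsilon_{jh}.
\]
Outside $\Omega$ they total at most $e^{C\log^2h}$. Taking expectations and using \eqref{eq:summable} proves \eqref{eq:respB}.
\end{proof}

\section{Uniform throws with few empty sites}\label{sec:dense}

We now prove Theorem~\ref{thm:war}, so $g=1$. The case where $k/h$ is bounded away from zero is contained in Corollary~\ref{cor:main} and Example~\ref{ex:geom}. By passing to subsequences, we may assume that $K/h\to0$. Put
\[
\lambda=1-1/K,\qquad L=K\log K,\qquad t_*=\min\{L,(L+h)/2\}.
\]
Let $N_t$ be the number of throws up to time $t$, either in the chain itself or in the background, and let $Y_t=\lambda^{-N_t}$.

In $h$ consecutive steps, a step without a throw uses a site that was empty at the start. Hence $t-K(1+t/h)\le N_t\le t$. If $K\to\infty$, then $L/h=o(\log K)$, and it follows that
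\begin{equation}\label{eq:Y}
Y_t=K^{o(1)}e^{t/K}\qquad\text{uniformly for }t\le2L .
\end{equation}

\subsection{Upper bound}

Couple two neighbouring states as follows. If both throw, their sets of $K$ available sites differ in one element. Send the two balls to the same site, except that with probability $1/K$ each goes to the site that only it can use. In that case the states merge. After any other step they are neighbours or equal. At most $K$ sites fail to be occupied in both states, so by time $t$ at least $t-K(1+t/h)$ steps are throws for both. Therefore
\begin{equation}\label{eq:couple}
\Lip(P^tF)\le\lambda^{t-K(1+t/h)}\Lip F .
\end{equation}

If $k$ is fixed, \eqref{eq:path} and \eqref{eq:couple} show that $\tmix(1/2)$ is bounded. On the other hand, start with the site $\lfloor h/2\rfloor$ empty. After $t$ steps the site $\lfloor h/2\rfloor-t$ is empty with probability at least $\lambda^t$. Under $\pi$ this probability is at most $\lambda^{h/2-K}$, because that site has been exposed to at least $h/2-K$ throws. So $\liminf d(t)\ge\lambda^t$ for every fixed $t$, and there is no cutoff.

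From now on $K\to\infty$. Then \eqref{eq:path} and \eqref{eq:couple} give $\tmix(\epsilon)\le(1+o(1))L$. The other bound is needed only when $h\le L$, and comes from the next lemma.

\begin{lem}\label{lem:dense}
If $h\le L$, then $\Lip(P^{h+2K}F)\le K^{-1/2+o(1)}e^{-h/(2K)}\|F\|_\infty$.
\end{lem}

\begin{proof}
For $g=1$, the map $Q_t$ appends a zero entry, deletes one entry $y$, and adds $y/K$ to the other $K$ entries. If $m$ has total mass $S$, then
\[
\|mQ_t\|_2^2=\|m\|_2^2-(1+1/K)\,y^2+2yS/K .
\]
At a throw, the deleted entry is uniform among $K+1$. So for $m_0=\one_a-\one_{a'}$, the norm $\|m_t\|_2$ is nonincreasing and $Y_t\|m_t\|_2^2$ is a supermartingale.

Let $\sigma_a\le h$ be the time at which the unit mass started from $a$ is deleted. At that time $\one_aQ_1\cdots Q_t$ is uniform on $K$ sites. Afterwards its squared norm increases by at most $K^{-2}$ per step. Hence $\sigma=\max(\sigma_a,\sigma_{a'})$ satisfies
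\[
\|m_\sigma\|_2^2\le4(1+h/K)/K .
\]
Each throw deletes a given unit mass with probability $1/(K+1)$. Thus, for $s\le h$, we have $\Pp(\sigma_a>s)\le Ce^{-s/K}$ and $Y_s\le Ce^{s/K}$. It follows that $\E Y_\sigma\le Ch/K\le C\log K$. Optional stopping and \eqref{eq:Y} give
\[
\E\|m_h\|_2^2\le K^{-1+o(1)}e^{-h/K}.
\]
Now apply Lemma~\ref{lem:smooth} with $t_0=h$, $n=2K$ and $n_0=K$.
\end{proof}

Combining Lemma~\ref{lem:dense} with \eqref{eq:path} and \eqref{eq:couple}, we get for $t\le2L$
\[
d(t+h+2K)\le K^{1/2+o(1)}e^{-t/K-h/(2K)}.
\]
This tends to zero at $t=\lceil(L-h)/2+\epsilon L\rceil$, for any fixed $\epsilon\in(0,1)$. Hence $\tmix(\epsilon)\le(1+o(1))t_*$ in all cases.

\subsection{Lower bound}

Let $(A_t)$ be the chain with $\ell$ balls, and let
\[
H_t=\{t+j:j\in[h+1]\setminus A_t\}.
\]
This set has $K$ elements. Step $t+1$ removes $t+1$ if it is present, and otherwise removes a uniform element. It then adds $t+h+2$.

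Let $\varphi$ be a function on the integers at most $h$ that satisfies
\begin{equation}\label{eq:harm}
\varphi(a)=\lambda\,\varphi(a-1)+\varphi(a+h)/K\qquad(a\le0).
\end{equation}
Given an integer $T\le2L$, put $\varphi_T(a)=\varphi(a-T-1)$ and
\[
X_t=Y_t\sum_{a\in H_t}\bigl(\varphi_T(a)-\varphi_T(t+1)\bigr),\qquad0\le t\le T .
\]
This is a martingale. Indeed, \eqref{eq:harm} gives
\[
\varphi_T(t+h+2)-K\varphi_T(t+2)=-(K-1)\,\varphi_T(t+1).
\]
So the sum in $X_t$ is unchanged by a step without a throw, and its mean is multiplied by $\lambda$ at a throw. We have $X_T=Y_TS(A_T)$, where
\[
S(A)=\sum_{j\in[h+1]\setminus A}\bigl(\varphi(j-1)-\varphi(0)\bigr)
\]
does not depend on $T$. Summing the conditional variances gives
\begin{equation}\label{eq:Xvar}
\E|X_T-X_0|^2\le\frac CK\sum_{t<T}\E\Bigl[Y_t^2\sum_{a\in H_t}|\varphi_T(a)|^2\Bigr].
\end{equation}

Fix $\epsilon\in(0,1/4)$. Along a subsequence, $L/h$ either tends to infinity or stays bounded. Put $\Delta=0$ in the first case and $\Delta=(1-\epsilon)h$ in the second.

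\begin{lem}\label{lem:choice}
There is a solution of \eqref{eq:harm} with the following properties, uniformly in $T\le2L$. For every initial state,
\[
|X_0|\le K^{1+o(1)},\qquad\E|X_T-X_0|^2\le K^{1+o(1)}e^{(T+(T-\Delta)_+)/K}.
\]
For some initial state, $|X_0|\ge K^{1-o(1)}$.
\end{lem}

\begin{proof}
\emph{First case: $L/h\to\infty$.} The function $\varphi(a)=e^{za/h}$ solves \eqref{eq:harm} if
\[
e^z=1+(K-1)(1-e^{-z/h}).
\]
Since $K/h\to0$, Hurwitz's theorem provides roots $z\to2\pi i$. Then $|\varphi(a)|=K^{o(1)}$ for $|a|\le2L+h+1$. The two upper bounds follow, using \eqref{eq:Y} and \eqref{eq:Xvar}. If the $k$ empty sites of $A_0$ are consecutive and start at $\lfloor h/2\rfloor$, then $X_0=-(2+o(1))K\varphi_T(1)$. This gives the lower bound.

\emph{Second case: $L=O(h)$.} Consider the walk with steps $-1$ and $+h$, of probabilities $\lambda$ and $1/K$. Let $\varphi(a)$ be the probability that, started from $a$, it first enters the positive integers at a point at most $\epsilon h$. Then \eqref{eq:harm} holds, $0\le\varphi\le1$, and $\varphi(a)=0$ for $a>\epsilon h$.

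For each $a$, the process $Y_t\one\{a\in H_t\}$ is a supermartingale from the time $(a-h-1)_+$ onwards, and it vanishes before that time. Only the labels $a\le T+1+\epsilon h$ contribute to \eqref{eq:Xvar}. So, by \eqref{eq:Y},
\[
\E\Bigl[Y_t\sum_{a\in H_t}|\varphi_T(a)|^2\Bigr]\le K+\sum_{1\le s\le T-\Delta}\E Y_s\le K^{1+o(1)}e^{(T-\Delta)_+/K}.
\]
Inserting this in \eqref{eq:Xvar}, and bounding the other factor $Y_t$ by \eqref{eq:Y}, gives the variance bound. Clearly $|X_0|\le K$.

Now let $-2L\le a\le h$, and let $j\in[h]$ be congruent to $a$ modulo $h$. Suppose that $j\ge\epsilon h/4$. The walk needs $O(1)$ long steps to become positive, and makes $O(K)=o(h)$ short steps on average before them. So it enters the positive integers at $j-o(h)$ with probability tending to one. Thus $\varphi(a)=1-o(1)$ if $j\in[\epsilon h/4,\epsilon h]$, and $\varphi(a)=o(1)$ if $j\in[h/2,3h/4]$. Each of these two classes contains more than $k$ of the numbers $a=i-T-1$ with $i\in[h]$. Placing all the empty sites in one class or in the other gives two values of $X_0$ that differ by $(1-o(1))k$. One of them has modulus at least $K/3$.
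\end{proof}

Take $T=\lfloor(1-\epsilon)t_*\rfloor$. In both cases, for large $h$,
\begin{equation}\label{eq:T}
T\le(1-\epsilon)L,\qquad2T-\Delta\le(1-\epsilon/2)L .
\end{equation}
Hence $\E|X_T-X_0|^2\le K^{2-\epsilon/2+o(1)}$. Starting from the state provided by Lemma~\ref{lem:choice}, we get with probability tending to one
\[
|S(A_T)|\ge K^{1-o(1)}e^{-T/K}.
\]
Next, apply Lemma~\ref{lem:choice} with $\lfloor2L\rfloor$ in place of $T$ and with $A_0$ distributed according to $\pi$. Together with \eqref{eq:Y} and \eqref{eq:T}, this gives
\[
\pi(|S|)\le K^{o(1)}\bigl(K^{-1/2}+K^{1/2}e^{-\Delta/(2K)}\bigr)\le K^{1-\epsilon/4+o(1)}e^{-T/K}.
\]
By Markov's inequality, the event $|S|\ge K^{1-\epsilon/8}e^{-T/K}$ separates the two laws, so $d(T)\to1$. Since $\epsilon$ is arbitrary and $L\sim k\log k$, Theorem~\ref{thm:war} follows.\qed

\section{Conclusion and discussion}\label{sec:concl}

Applying \eqref{eq:lip} to an eigenfunction at time $\lfloor h\log h\rfloor$ shows that, under the assumptions of Theorem~\ref{thm:main}, every eigenvalue of $P$ other than $1$ has modulus at most $e^{-(\gamma-o(1))/h}$. We expect this to be sharp but have not proved it. We have also left open the shape of $d(t)$ inside the window. Since the slowest modes rotate, that shape may depend on a phase that does not converge as $h\to\infty$.

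Our assumption \eqref{eq:x} excludes throw laws that vanish on an interval or have an atom, such as the truncated geometric law of \cite{ABCN}. An atom lets a displaced ball pass through the hand without being spread out, so that \eqref{eq:atoms} fails. The mixing time may then be governed by another mechanism.

Finally, Section~\ref{sec:add} does not rely on exact solvability. For any throwing rule satisfying \eqref{eq:reg} with $k\ge h/\Lambda$, exponential decay of Lipschitz constants on the time scale $h$ already forces a window $O(h)$. It would be interesting to find a similar signed extra ball for the multispecies chains of \cite{ABCLN}, or for the exclusion process with global hopping of \cite{ABKM}, where the motion in the bulk is random too.

\end{document}
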